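\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mink}{\mathcal M}
\newcommand{\aMink}{\widetilde{\mathcal M}}
\newcommand{\Pack}{\mathcal P^{\delta}}
\newcommand{\mult}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
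\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[An area formula for the Minkowski content]{An area formula for the Minkowski content of images of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area formula for the (local) (average) Minkowski content of the image of a self-similar set under a map which need be neither conformal nor injective. For $\mathcal C^1$ immersions it holds for every self-similar set, without any separation condition. For arbitrary $\mathcal C^{1+\alpha}$ maps, including projections, it holds if the rotation group is finite and the Hausdorff and similarity dimensions agree. Counterexamples show that in the second result neither the H\"older condition nor the finiteness of the group can be dropped. We also show that an affine image of a nonlattice self-similar set need not be Minkowski measurable.
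\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a fractal set, the Minkowski content serves as a substitute for volume. A basic fact about volume is the area formula: to measure an image, one integrates the Jacobian and corrects for multiplicity. By a theorem of Kneser \cite{Kneser55} (see also \cite[3.2.39]{Federer}), the Minkowski content obeys the same rule for Lipschitz images of compact subsets of a cube. For fractals the matter is less clear. Take, for instance, the product of two Cantor sets. If we shear it, then the discs which make up its parallel sets turn into ellipses, and the effect depends on how these lie relative to the gaps. If we fold it or project it to a line, then distant parts are pressed together, possibly at all scales. The purpose of this paper is to show that an area formula holds nevertheless.

For self-similar sets satisfying the open set condition (OSC), Gatzouras \cite{Gatzouras} proved that the average Minkowski content exists, and that the Minkowski content exists in the nonlattice case. Local versions are due to Winter \cite{Winter}; for the lattice case see \cite{FreibergLippold} and the references there. Our starting point is the theorem of Freiberg and Kombrink \cite{FK}. They consider a self-similar set $K$ with the strong separation condition (SSC) and a conformal $\mathcal C^{1+\alpha}$ diffeomorphism $g$. They show that the local average Minkowski content is transformed with the density $|g'|^{\delta}$, where $\delta$ is the dimension of $K$, and that (local) Minkowski measurability passes from $K$ to $g(K)$. Self-conformal sets and limit sets of conformal graph directed systems are treated in \cite{KK,KKinf,Kombrink}, and Bohl \cite{Bohl} obtained the local average content for all self-conformal sets in $\R^d$ with the OSC. All these results concern injective conformal maps and assume a separation condition. For the Hausdorff measure, linear images of arbitrary self-similar sets were studied by Farkas \cite{Farkas}.

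We work in the following setting.

\begin{Setting}\label{setting}
Let $\Phi=\{\phi_1,\dots,\phi_N\}$ be a system of contracting similarities of $\R^d$ with linear parts $L_i=r_iO_i$, where $r_i\in(0,1)$ and $O_i$ is orthogonal. Its invariant set $K$ is assumed to have more than one point, and $\delta>0$ denotes the Hausdorff dimension of $K$. No separation condition is imposed. The system is \emph{nonlattice} if the $\ln r_i$ generate a dense subgroup of $\R$. Let $G$ be the closed group generated by the $O_i$, put $S:=\{tO\mid t>0,\ O\in G\}$ and $|tO|:=t$, and let $H$ be the closed subgroup of $S$ generated by the $L_i$. The packing measure $\Pack(K)$ is finite (Lemma \ref{lem:pack}). We set $\mu:=\Pack|_K/\Pack(K)$, or $\mu:=0$ if $\Pack(K)=0$.
\end{Setting}

Under the OSC, $\mu$ is the normalised Hausdorff measure on $K$.

\begin{definition}[(Local) (average) Minkowski content]
For a compact set $Y\subset\R^m$ let $Y_\e$ be its closed $\e$-neighbourhood and put
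\[
V_\e(Y):=\e^{\delta-m}\lambda^m(Y_\e),
\]
where $\lambda^m$ is Lebesgue measure. The \emph{Minkowski content} and the \emph{average Minkowski content} are
\[
\Mink(Y):=\lim_{\e\to0}V_\e(Y),\qquad
\aMink(Y):=\lim_{T\to0}|\ln T|^{-1}\int_T^1V_\e(Y)\frac{\mathrm d\e}{\e},
\]
whenever these limits exist. Replacing $V_\e(Y)$ by the measure $\e^{\delta-m}\lambda^m(Y_\e\cap\cdot)$ and taking weak limits defines the \emph{local} versions $\Mink(Y,\cdot)$ and $\aMink(Y,\cdot)$. All contents are taken in the dimension $\delta$ of $K$, and the value $0$ is allowed.
\end{definition}

The density $|g'|^\delta$ is replaced by the following quantity.

\begin{definition}[Minkowski Jacobian]
For a linear map $A\colon\R^d\to\R^m$ put
\begin{equation}\label{eq:J}
J(A):=\limsup_{h\in H,\ |h|\to\infty}|h|^{-\delta}\,V_1(AhK),\qquad J_\e(A):=\e^\delta J(A/\e).
\end{equation}
We call $A$ \emph{admissible} if $A$ is injective, or $\rank A<\delta$, or $G$ is finite.
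\end{definition}

\begin{theorem}[Linear images]\label{thm:linear}
In Setting \ref{setting}, let $A$ be admissible.
\begin{enumerate}
\item The upper limit in \eqref{eq:J} is a finite limit, and $V_\e(AK)=J_\e(A)+o(1)$ as $\e\to0$. The average content $\aMink(AK)$ exists, and $\Mink(AK)$ exists if and only if $J_\e(A)$ does not depend on $\e$.
\item $\Mink(AK)$ exists if $H$ contains all positive multiples of the identity, in particular if $\Phi$ is nonlattice and $G$ is finite. It also exists if $\Phi$ is nonlattice and $A$ is a multiple of an isometry.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}[Area formula]\label{thm:area}
In Setting \ref{setting}, let $g$ be a locally Lipschitz map from an open neighbourhood of $K$ to $\R^m$, $m\ge1$. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item At $\mu$-almost every $x$, the derivative $Dg(x)$ exists and is either injective or of rank less than $\delta$.
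\item $g$ is of class $\mathcal C^{1+\alpha}$ for some $\alpha\in(0,1]$, $G$ is finite, and $\sum_i r_i^\delta=1$.
\end{enumerate}
Let $E\subseteq K$ be compact, $F:=g(E)$ and $\mult(x):=\#\{y\in E\mid g(y)=g(x)\}$. Then for every continuous $f\colon\R^m\to\R$, as $\e\to0$,
\begin{equation}\label{eq:area}
\e^{\delta-m}\int_{F_\e}f\dd\lambda^m=\int_Ef(g(x))\,\frac{J_\e(Dg(x))}{\mult(x)}\dd\mu(x)+o(1).
\end{equation}
\end{theorem}

Condition (A) covers all $\mathcal C^1$ immersions of all self-similar sets. If $\delta>d-1$, it covers all $\mathcal C^1$ maps. For a cube it covers all Lipschitz maps, and \eqref{eq:area} gives Kneser's theorem. Condition (B) puts no restriction on the rank, and the equation $\sum_ir_i^\delta=1$ is weaker than the OSC.

\begin{theorem}[Local (average) Minkowski content]\label{thm:content}
Under the assumptions of Theorem \ref{thm:area} the following hold.
\begin{enumerate}
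\item The local average Minkowski content of $F$ exists, and for Borel sets $B\subseteq\R^m$
\[
\aMink(F,B)=\int_{E\cap g^{-1}B}\frac{\aMink(Dg(x)K)}{\mult(x)}\dd\mu(x).
\]
\item $\Mink(F,\cdot)$ exists if and only if $\Mink(Dg(x)K)$ exists for $\mu$-almost all $x\in E$. In this case it equals $\aMink(F,\cdot)$.
\end{enumerate}
\end{theorem}

If $\mathcal H^\delta(K)>0$, as under the OSC, then $\aMink(AK)>0$ for every injective $A$, because the lower Minkowski content dominates a multiple of the Hausdorff measure. The contents of projections need not vanish either: for a planar set with the SSC and $\delta<1$, the lower average content of almost every projection is positive, see \eqref{eq:trans}.

Since $V_\e(tOK)=t^\delta V_{\e/t}(K)$, we recover the theorems of \cite{FK} without the separation and H\"older conditions, together with a converse which for $d=1$ and the OSC is contained in \cite{KK}.

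\begin{corollary}
Let $K$ be any self-similar set and let $g$ be a $\mathcal C^1$ diffeomorphism whose derivative is a similarity at the points of $K$. Then $\aMink(gK,\cdot)=\aMink(K)\,g_\star(|g'|^\delta\mu)$. Moreover, $\Mink(gK,\cdot)$ exists if and only if $\Mink(K)$ exists.
\end{corollary}

Theorems \ref{thm:linear} and \ref{thm:content} together give the following.

\begin{corollary}
If $\Phi$ is nonlattice and $G$ is finite, then the image of any compact subset of $K$ under any $\mathcal C^1$ immersion has a local Minkowski content. If also $\sum_ir_i^\delta=1$, then so has its image under any $\mathcal C^{1+\alpha}$ map.
\end{corollary}

One might hope that every smooth image of a self-similar set has an average Minkowski content, and that diffeomorphisms preserve Minkowski measurability. Both statements are false.

\begin{example}\label{ex}
Each of the following occurs for a self-similar set $K$ with the SSC.
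\begin{enumerate}
\item $K\subset\R^2$ is nonlattice, so that $\Mink(K)$ exists, but $\Mink(AK)$ does not exist for some invertible linear map $A$.
\item $K\subset\R$, the map $g\colon\R\to\R$ is bi-Lipschitz, and $\aMink(gK)$ does not exist.
\item $K\subset\R^2$, the map $g$ is an orthogonal projection to a line, and $\aMink(gK)$ does not exist.
\item $K\subset\R^2$, the group $G$ is trivial, $g\in\mathcal C^1(\R^2,\R)$, and $\aMink(gK)$ does not exist.
\end{enumerate}
\end{example}

Thus differentiability cannot be dropped from (A), and neither can the rank condition. In (B), the finiteness of $G$ cannot be dropped and $\mathcal C^{1+\alpha}$ cannot be replaced by $\mathcal C^1$.

\begin{remark}
We do not know whether the hypothesis $\sum_ir_i^\delta=1$ can be removed from (B). It is not needed in Theorem \ref{thm:linear}. When the content is $0$, our results do not determine the order of $\lambda^m(F_\e)$.
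\end{remark}

Several of our tools have predecessors. Lemma \ref{lem:pack}(i) is Falconer's argument \cite{Falconer}. Exhausting $K$ by disjoint cylinders, in place of a separation condition, is the method of Farkas \cite{Farkas}, who uses the Hausdorff measure. That the packing measure can be positive when the Hausdorff measure vanishes was shown by Peres, Simon and Solomyak \cite{PSS}. Lemma \ref{lem:cont} uses a lower density bound in the manner of \cite[Theorem 2.104]{AFP}. Extensions of the shift by the rotation group appear in \cite{Bohl,BohlZaehle}, and the last step of Lemma \ref{lem:linsep} is a known device for stationary sequences, compare \cite{OBrien}.

\section{Proofs}

After some preparations we prove Theorem \ref{thm:linear}. We then cut $K$ into pieces on which the area formula holds without multiplicities, separately under (A) and (B), and assemble these pieces. The examples come last.

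We rescale so that $\diam K=1$. The letter $c$ denotes positive constants which may change from line to line.

\subsection*{Words and cylinders}
Let $\Sigma:=\{1,\dots,N\}^{\mathbb N}$, with shift $\sigma$ and code map $\pi\colon\Sigma\to K$. For a finite word $w$ we write $\phi_w,L_w,O_w,r_w$ for the corresponding compositions and products, $K_w:=\phi_wK$ for the \emph{cylinder}, and $[w]\subseteq\Sigma$ for the set of sequences beginning with $w$. The prefix of length $n$ of $\om\in\Sigma$ is $\om|_n$, and $\rmin,\rmax$ are the extreme ratios. For $\rho\in(0,1)$ let $\Sigma(\rho)$ be the set of words $w$ with $r_w\le\rho$ all of whose proper prefixes have ratio greater than $\rho$. The sets $[w]$, $w\in\Sigma(\rho)$, partition $\Sigma$, and $r_w>\rmin\rho$ for these words. A set of nonempty words is called \emph{disjoint} if its cylinders $K_w$ are pairwise disjoint.

\subsection*{Parallel volumes and packing measure}
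Kneser's inequality \cite{Kneser51} implies
\begin{equation}\label{eq:kneser}
\lambda^m(Y_{t\e})\le t^m\lambda^m(Y_\e)\qquad(t\ge1,\ Y\subset\R^m\text{ compact}).
\end{equation}

\begin{lemma}\label{lem:vol}
Let $Y,Z\subset\R^m$ be compact.
\begin{enumerate}
\item If $Y\subseteq Z_{\eta\e}$, then $V_\e(Y)\le(1+\eta)^mV_\e(Z)$.
\item If $\psi\colon Y\to\R^m$ and $\psi-\mathrm{id}$ is $\eta$-Lipschitz with $\eta<1$, then $V_\e(\psi Y)$ and $V_\e(Y)$ differ by a factor of at most $\bigl(\frac{1+\eta}{1-\eta}\bigr)^m$, for every $\e>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:kneser}. For (ii), extend $\psi-\mathrm{id}$ to an $\eta$-Lipschitz map on $\R^m$ by Kirszbraun's theorem. Then $\psi$ is a bijection of $\R^m$ which changes distances by factors in $[1-\eta,1+\eta]$. Hence $\psi(Y_{\e/(1+\eta)})\subseteq(\psi Y)_\e\subseteq\psi(Y_{\e/(1-\eta)})$, and \eqref{eq:kneser} applies.
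\end{proof}

In particular $V_\e$ is continuous in the Hausdorff metric, and $J$ is a Borel function.

Let $\Pack_0$ denote the packing premeasure, defined by means of disjoint closed balls centred in the set. A map with Lipschitz constant $\Lambda$ increases $\Pack_0$ and $\Pack$ by at most the factor $\Lambda^\delta$. We use the theorem of Feng, Hua and Wen \cite{FHW}: \emph{if $Y\subset\R^m$ is compact and $\Pack_0(Y)<\infty$, then $\Pack_0(Y)=\Pack(Y)$.}

\begin{lemma}\label{lem:pack}
\begin{enumerate}
\item If $W$ is disjoint, then $\sum_{w\in W}r_w^\delta\le1$. Moreover $\Pack_0(K)<\infty$, and $K$ can be covered by $c\rho^{-\delta}$ balls of radius $\rho$ for every $\rho\le1$.
\item If $Y$ is a compact subset of a Lipschitz image of $K$ and $\Pack(Y)=0$, then $Y$ can be covered by $o(\rho^{-\delta})$ balls of radius $\rho$. In particular $\Mink(Y)=0$.
\item If $\mu\ne0$, then $\mu(K_w)=r_w^\delta$, and $\mu(K_w\cap B(x,\rho))\ge(\rmin\rho)^\delta$ for $x\in K_w$ and $\rho\le r_w$.
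\item If $\mu\neq0$, then for every letter $i$ and every $\eta>0$ there is a finite disjoint set $W\ni i$ with $\sum_{w\in W}r_w^\delta>1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite disjoint set of words generates a self-similar subset of $K$ with the SSC. Its dimension is at most $\delta$, which gives the first inequality. For $x\in K_w$ and $\rho\le r_w$, the set $K_w\cap B(x,\rho)$ contains a cylinder of ratio at least $\rmin\rho$. This proves the rest of (i) and, as $\Pack$ is homogeneous of degree $\delta$, also (iii). In (ii) we have $\Pack_0(Y)<\infty$ by (i), so $\Pack_0(Y)=0$ by \cite{FHW}, and the claim follows.

For (iv) start with $W=\{i\}$. Given a finite disjoint $W$, let $U:=K\setminus\bigcup_WK_w$. If $\mu(U)>0$, choose a compact $Y\subseteq U$ with $\mu(Y)\ge\mu(U)/2$. As $\Pack_0(Y)\ge\Pack(Y)$, there are finitely many disjoint balls centred in $Y$, missing $\bigcup_WK_w$, whose radii satisfy $\sum(2\rho_k)^\delta\ge\Pack(Y)/2$. Adding to $W$ one cylinder of ratio at least $\rmin\rho_k$ from each ball reduces $\mu(U)$ by a fixed proportion. Now iterate.
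\end{proof}

By (i), $V_1(AkK)\le c\max\{1,\|A\||k|\}^\delta$ for $k\in S$, so that
\begin{equation}\label{eq:bound}
J_\e(A)\le c\|A\|^\delta\qquad\text{for all }\e>0.
\end{equation}
If $\mu=0$, then (ii) shows that $J$ and the contents of all Lipschitz images of $K$ vanish, and the theorems hold. \emph{From now on $\mu$ is a probability measure.}

\begin{lemma}\label{lem:cont}
Let $w$ be a word, possibly empty, let $E'\subseteq E\subseteq K_w$ be compact and let $g\colon K_w\to\R^m$ be $\Lambda$-Lipschitz. For $\e\le r_w$ and $\theta\in(0,1]$,
\[
0\le V_\e(gE)-V_\e(gE')\le c\bigl(\theta r_w^\delta+\theta^{-\delta}\mu((K_w\cap E_\e)\setminus E')\bigr),
\]
where $c$ depends only on $\Phi$, $m$ and $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vol}(i), the part of $E$ within distance $\theta\e$ of $E'$ contributes at most $(1+\Lambda\theta)^mV_\e(gE')$, and $V_\e(gE')\le cr_w^\delta$ by Lemma \ref{lem:pack}(i). Take a maximal $\theta\e$-separated subset of the rest of $E$. The balls of radius $\theta\e/3$ around its points are disjoint and lie in $E_\e\setminus E'$. By Lemma \ref{lem:pack}(iii) there are at most $c(\theta\e)^{-\delta}\mu((K_w\cap E_\e)\setminus E')$ of them. The concentric balls of radius $\theta\e$ cover the rest of $E$, and each contributes at most $c\e^\delta$.
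\end{proof}

\subsection*{Linear images}
We give $S$ the bi-invariant metric $|\ln(t/t')|+\|O-O'\|$.

\begin{lemma}\label{lem:group}
For $\eta>0$ and $R>1$ there are $t>0$ and a finite set $W$ of words such that every $h\in H$ with $t/R\le|h|\le tR$ lies within $\eta$ of some $L_w$, $w\in W$.
\end{lemma}

\begin{proof}
The set $Q:=\{h\in H\mid 1/R\le|h|\le R\}$ is compact. So it lies within $\eta/3$ of a finite set of products $k$, each with at most $q$ factors $L_i^{\pm1}$. Choose $n\ge1$ with $\|O_i^n-I\|\le\eta':=\eta/(3Nq)$ for all $i$, and put $t:=(r_1\cdots r_N)^{nq}$. In $tk$ we may move the $Nq$ scalar factors $r_i^n$ freely. Now $r_i^nL_i^{-1}$ is within $\eta'$ of $L_i^{n-1}$, and $r_i^nI$ is within $\eta'$ of $L_i^n$. Hence $tk$ is within $\eta/3$ of some $L_w$; let $W$ consist of these words. Likewise $tI$ is within $\eta/3$ of some $L_v$ with $r_v=t$. If $h$ is as in the statement, then $L_v^{-1}h\in Q$. So $h$ is within $\eta/3$ of some $L_vk$, and within $2\eta/3$ of $tk$.
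\end{proof}

The next lemma takes the place of the renewal theorem.

\begin{lemma}\label{lem:renewal}
Let $A$ be admissible. For $k\in S$ put $u(k):=|k|^{-\delta}V_1(AkK)$ and $\hat u(k):=|k|^{-\delta}J(Ak)$. Then $\hat u$ is continuous, $\hat u(kh)=\hat u(k)$ for $h\in H$, and $u(k)-\hat u(k)\to0$ as $|k|\to\infty$.
\end{lemma}

\begin{proof}
The invariance is clear from \eqref{eq:J}. If $\rank A<\delta$, then $u(k)=O(|k|^{\rank A-\delta})$ and $\hat u=0$. So let $A$ be injective or $G$ be finite.

The function $u$ is bounded on $\{|k|\ge a\}$ for each $a>0$. It is also uniformly continuous there. Indeed, if $l\in S$ is close to $I$, then $AlkK=\psi(AkK)$ with a linear map $\psi$ close to the identity, and Lemma \ref{lem:vol}(ii) applies. Here $\psi=AlA^{-1}$ on the range of $A$ if $A$ is injective, while for finite $G$ the element $l$ is a scalar and $\psi=|l|\,\mathrm{id}$.

It suffices to show that $u(h)$ converges as $|h|\to\infty$ in $H$. For then, applying this to the maps $Al$, we get $u(lh)\to\hat u(l)$ for each $l\in S$. By equicontinuity, $\hat u$ is continuous and the convergence is uniform for $r_1\le|l|\le1$. Finally, every $k\in S$ is a product $lh$ with such an $l$. Let $\overline u$ and $\underline u$ be the upper and lower limits of $u$ along $H$. We may assume $\overline u>0$.

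\smallskip
\textsc{Step 1}: \emph{There are $k_n\in H$ with $|k_n|\to\infty$ and $u(hk_n)\to\overline u$ for all $h\in H$.}

Take $W\ni i$ as in Lemma \ref{lem:pack}(iv). Lemma \ref{lem:cont}, applied to the map $Ah/|h|$ with $\e=1/|h|$, $E=K$ and $E'=\bigcup_WK_w$, gives
\[
u(h)\le\sum_{w\in W}r_w^\delta\,u(hL_w)+c(\theta+\theta^{-\delta}\eta)\qquad(|h|\ge1).
\]
Choose $h_n\in H$ with $|h_n|\to\infty$ and $u(h_n)\to\overline u$. Since the error term can be made arbitrarily small,
\[
\overline u\le r_i^\delta\liminf_nu(h_nL_i)+(1-r_i^\delta)\overline u.
\]
Thus $u(h_nL_i)\to\overline u$ for every $i$, and by induction $u(h_nL_w)\to\overline u$ for every word $w$. By Lemma \ref{lem:group} and uniform continuity, for each $R$ there are arbitrarily large $T$, of the form $t|h_n|$, such that $|u-\overline u|\le1/R$ on $\{h\in H\mid T/R\le|h|\le TR\}$. Take such a $T_n\ge n$ for $R=n$, and any $k_n\in H$ with $T_n<|k_n|\le T_n/r_1$.

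\smallskip
\textsc{Step 2}: $\underline u=\overline u$.

Fix $n$ and put $\rho_j:=2^{-j}/|k_n|$. For $j=0,1,\dots$ choose successively a maximal set $W_j\subseteq\Sigma(\rho_j)$ whose cylinders are disjoint from each other and from all cylinders chosen before. By maximality, $K$ lies in the $\rho_j$-neighbourhood of the union of the cylinders chosen up to stage $j$. Let $\zeta_n$ be the measure on $\{l\in H\mid|l|\le1\}$ obtained by placing the mass $r_w^\delta$ at $k_nL_w$ for each $w\in\bigcup_jW_j$. Its total mass is at most $1$ by Lemma \ref{lem:pack}(i). Along a subsequence, $\zeta_n$ converges vaguely to a measure $\zeta$ of mass at most $1$.

Let $\theta\in(0,1)$ and $h\in H$ with $|h|\ge1$. Choose $j$ with $\theta/2<2^{-j}|h|\le\theta$. The words chosen up to stage $j$ satisfy $|hk_nL_w|\ge\rmin\theta/2$, and the images of their cylinders under $Ahk_n$ are $\theta\|A\|$-dense in $Ahk_nK$. By Lemma \ref{lem:vol}(i),
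\[
u(hk_n)\le(1+\theta\|A\|)^m\int_{\{l\,:\,|hl|\ge\rmin\theta/2,\ |l|\le1\}}u(hl)\dd\zeta_n(l).
\]
The domain of integration is compact. Letting $n\to\infty$, we obtain the same inequality with $\overline u$ on the left and $\zeta$ on the right. For fixed $\theta$ the integrand is bounded independently of $h$. Let $h$ run through an arbitrary sequence $h_p\in H$ with $|h_p|\to\infty$, apply Fatou's lemma, and then let $\theta\to0$. This gives
\[
\overline u\le\int\limsup_{p\to\infty}u(h_pl)\dd\zeta(l).
\]
The integrand is continuous and at most $\overline u$. Hence $\zeta\ne0$, and the integrand equals $\overline u$ on the support of $\zeta$. Fix $l$ in this support and choose $h_p$ with $u(h_pl)\to\underline u$. It follows that $\underline u=\overline u$.
\end{proof}

We record two consequences for admissible $A$. Since $V_\e(AK_w)=r_w^\delta u(L_w/\e)$ and $\hat u(L_w/\e)=\hat u(I/\e)=J_\e(A)$, we have
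\begin{equation}\label{eq:cyl}
r_w^{-\delta}V_\e(AK_w)-J_\e(A)\to0\qquad\text{as }r_w/\e\to\infty.
\end{equation}
Next, fix $q_n\to\infty$ with $O_1^{q_n}\to I$ and put $\e_n:=r_1^{q_n}$. Then $\e_n\to0$ and
\begin{equation}\label{eq:rec}
J_{\e\e_n}(A)=\hat u(O_1^{q_n}/\e)\to J_\e(A)\qquad\text{for every }\e>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The first two claims of (i) follow from Lemma \ref{lem:renewal} and \eqref{eq:cyl}. The function $\hat u$ descends to the compact space $S/H$, on which the scalars act by isometries. Therefore $t\mapsto J_{e^{-t}}(A)=\hat u(e^tI)$ is almost periodic and has a mean value, which is $\aMink(AK)$. By \eqref{eq:rec}, $J_\e(A)$ converges as $\e\to0$ only if it is constant.

If $H$ contains the positive scalars, then $J_\e(A)=\hat u(I)$ for all $\e$. If $G$ is finite, then $H$ contains the scalars $r_i^{\#G}$, and hence all positive scalars in the nonlattice case. If $A$ is a multiple of an isometry, then $AhY$ and $|h|AY$ are congruent for all $Y$, so $J(|h|A)=J(Ah)=|h|^\delta J(A)$ for $h\in H$. In the nonlattice case these ratios $|h|$ are dense in $(0,\infty)$, and $J_\e(A)$ is constant by continuity.
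\end{proof}

\subsection*{Regular sets}
Let $g$ satisfy (A) or (B). Put
\[
j_\e(x):=J_\e(Dg(x)),\qquad P:=\{x\in K\mid J(Dg(x))>0\}.
\]
By \eqref{eq:kneser}, $J(A)=0$ implies $J(tA)=0$ for all $t>0$. Together with \eqref{eq:bound} this gives $j_\e\le c\mathbf 1_P$. We call a compact set $C\subseteq K$ \emph{regular} if
\begin{equation}\label{eq:reg}
V_\e(gC')=\int_{C'}j_\e\dd\mu+o(1)\qquad\text{for every compact }C'\subseteq C,
\end{equation}
and if either $C\cap P=\emptyset$, or $C\subseteq P$ and $g$ is injective on $C$.

\begin{lemma}\label{lem:regA}
Under \textup{(A)}, countably many regular sets cover $\mu$-almost all of $K$.
\end{lemma}

\begin{proof}
By the theorems of Lusin and Egorov, almost all of $K$ is covered by countably many compact sets $C$ with the following properties: $C$ lies in $P$ or in its complement; $Dg$ is continuous on $C$, with constant rank $k$, where $k=d$ or $k<\delta$; and $g$ is uniformly differentiable on $C$. Then for each $\eta>0$, the map $g-Dg(x)$ is $\eta$-Lipschitz on every subset of $C$ of sufficiently small diameter which contains $x$.

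Let $k<\delta$. For small $\e$, cover $C$ by $c(\e/\eta)^{-\delta}$ subsets of diameter at most $\e/\eta$. The image of each lies within $\e$ of a $k$-dimensional disc of radius $c\e/\eta$. So $\limsup_{\e\to0}V_\e(gC)\le c\eta^{\delta-k}$ for all $\eta\in(0,1)$, and $C$ is regular.

Let $k=d$. After subdividing $C$, we may assume that $g$ is injective on $C$. Let $C'\subseteq C$ be compact and $\eta>0$. Concatenating words from Lemma \ref{lem:pack}(iv), we find finite disjoint families of arbitrarily small cylinders of total measure greater than $1-\eta$. Keep the cylinders $K_w$ which meet $C'$. If they are small enough, then their union differs from $C'$ by a set of measure less than $2\eta$. Moreover, with $x_w\in C'\cap K_w$ and $A_w:=Dg(x_w)$, the map $g-A_w$ is $\eta$-Lipschitz and $\|Dg-A_w\|\le\eta$ on $C'\cap K_w$. Write $\approx$ if the upper limit, as $\e\to0$, of the absolute difference tends to $0$ with $\eta$. Then
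\begin{align*}
V_\e(gC')&\approx\sum_wV_\e(g(C'\cap K_w))\approx\sum_wV_\e(A_w(C'\cap K_w))\\
&\approx\sum_wV_\e(A_wK_w)\approx\sum_wr_w^\delta j_\e(x_w)\approx\int_{C'}j_\e\dd\mu.
\end{align*}
The first step uses Lemma \ref{lem:cont} and the disjointness of the compact images. The second is Lemma \ref{lem:vol}(ii) for $\psi=g\circ A_w^{-1}$; the inverses are uniformly bounded because $C$ is compact. The third is Lemma \ref{lem:cont} in each $K_w$, and the fourth is \eqref{eq:cyl}. The last follows from Lemma \ref{lem:vol}(ii) for $\psi=Dg(x)A_w^{-1}$, which compares $j_\e(x)$ with $j_\e(x_w)$ uniformly in $\e$. This proves \eqref{eq:reg}.
\end{proof}

In the next three lemmas we assume (B). Now $g$ may bring different cylinders close together at all scales, and we have to show that typical points stay clear of this. Let $\PP$ be the Bernoulli measure on $\Sigma$ with weights $r_i^\delta$. As $\sum_i\mu(K_i)=1$, distinct cylinders of the same length meet in $\mu$-null sets. Hence $\mu=\pi_\star\PP$, and $\mu$-almost every point has a unique code. For a linear map $A$ put
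\[
D_A(\om,O):=\min_{i\ne\om_1}\dist(AO\pi\om,AOK_i),\qquad\Delta_A(\om):=\min_{O\in G}D_A(\om,O).
\]

\begin{lemma}\label{lem:linsep}
If $J(A)>0$ and $\beta>0$, then for $\PP$-almost all $\om$ we have $\Delta_A(\sigma^n\om)\ge e^{-\beta n}$ for all large $n$.
\end{lemma}

\begin{proof}
On $\{1,\dots,N\}^{\mathbb Z}\times G$, with the product of the Bernoulli and the uniform measure, let $T(\om,O):=(\sigma\om,OO_{\om_1})$. This map is invertible and measure preserving. It is ergodic, being the shift of a stationary irreducible finite Markov chain. Put
\[
M_n:=\#\{0\le k<n\mid D_A\circ T^k\le\rmin^{n-k}\}.
\]
Then $M_n\circ T^{-n}$ increases to $M_\infty:=\#\{k\ge1\mid D_A\circ T^{-k}\le\rmin^k\}$. We claim that $M_\infty<\infty$ with positive probability.

Suppose not, and fix $M\in\mathbb N$. As the fibre $O=I$ has positive measure, $\PP(M_n(\cdot,I)<M)\to0$. Let $n(\om,t)$ be the length of the prefix of $\om$ in $\Sigma(e^{-t})$. It is at most $ct+1$, and it takes each value on a $t$-interval of length at most $|\ln\rmin|$. Hence the Ces\`aro means in $t$ of $\PP\{\om\mid M_{n(\om,t)}(\om,I)<M\}$ tend to $0$. So there are arbitrarily small $\e=e^{-t}$ for which this probability is at most $1/M$. Fix such an $\e$.

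Call $w\in\Sigma(\e)$ \emph{crowded} if $\dist(AK_v,AK_w)\le\e$ for at least $M$ words $v\in\Sigma(\e)$. Let $w\in\Sigma(\e)$ have length $n$ and let $\om\in[w]$. For each $k$ counted by $M_n(\om,I)$ there is a sequence $\upsilon$ which first differs from $\om$ at place $k+1$ and satisfies
\[
|A\pi\om-A\pi\upsilon|\le r_{\om|_k}\rmin^{n-k}\le\e.
\]
The prefix of $\upsilon$ in $\Sigma(\e)$ has length greater than $k$, so different $k$ give different prefixes. Therefore $\sum r_w^\delta\le1/M$, the sum being over the words which are not crowded, and there are at most $c\e^{-\delta}/M$ such words. In the union of the sets $AK_w$ with $w$ crowded, take a maximal $5(1+\|A\|)\e$-separated subset. Each of its points has $M$ of the sets $AK_v$ within distance $(1+2\|A\|)\e$, in the sense of being contained in that ball, so there are at most $\#\Sigma(\e)/M\le c\e^{-\delta}/M$ points. Altogether $V_\e(AK)\le c/M$, with $c$ independent of $M$.

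Thus $\liminf_{\e\to0}J_\e(A)=0$ by Theorem \ref{thm:linear}. But $J_\e(A)$ is positive, continuous, and periodic in $\ln\e$ because $r_1^{\#G}I\in H$. This contradiction proves the claim.

Consequently $\Gamma:=\{D_A\circ T^{-k}>\rmin^k\text{ for all }k\ge k_0\}$ has positive measure for some $k_0$. By the ergodic theorem, for almost every $z$ the first $n'\ge n+k_0$ with $T^{n'}z\in\Gamma$ satisfies $n'-n=o(n)$. Hence $D_A(T^nz)>\rmin^{n'-n}=e^{-o(n)}$. Apply this to $z=(\om,O)$ for each of the finitely many $O\in G$.
\end{proof}

The exceptional set in Lemma \ref{lem:linsep} depends on $A$, whereas we need $A=Dg(\pi\om)$. This is where the H\"older condition enters.

\begin{lemma}\label{lem:sep}
For $\PP$-almost every $\om\in\pi^{-1}P$ there is $n_0(\om)$ such that
\[
|g(\pi\om)-g(\pi\upsilon)|\ge r_w^{1+\alpha/2}
\]
whenever $\upsilon\ne\om$ and the longest common prefix $w$ of $\om$ and $\upsilon$ has length at least $n_0(\om)$.
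\end{lemma}

\begin{proof}
Put $\tau_p:=\rmax^{\alpha2^p/3}$ and $\om^{(n)}:=\om_1\cdots\om_n111\cdots$. Define
\[
X_p(A,\om):=\min_{2^p\le n<2^{p+1}}\Delta_A\bigl(\sigma^n\om^{(2^{p+2})}\bigr).
\]
This function is $1$-Lipschitz in $A$ and depends only on the letters of $\om$ at places $2^p+1,\dots,2^{p+2}$. Omitting the truncation changes it by at most $\|A\|\rmax^{2^{p+1}}=o(\tau_p)$.

If $J(A)>0$, then by Lemma \ref{lem:linsep}, almost surely only finitely many of the events $\{X_p(A,\cdot)\le3\tau_p\}$ occur. Those with even $p$ are independent, and so are those with odd $p$. By the second Borel--Cantelli lemma, their probabilities $q_p(A)$ satisfy
\begin{equation}\label{eq:sum}
\sum_pq_p(A)<\infty\qquad\text{for every }A\text{ with }J(A)>0.
\end{equation}

Let $A_p(\om):=Dg(\pi\om^{(2^p)})$. Then $\|A_p(\om)-Dg(\pi\om)\|\le c\rmax^{\alpha2^p}=o(\tau_p)$. The event
\[
B_p:=\{\om\mid X_p(A_p(\om),\om)\le2\tau_p\}
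\]
is determined by the first $2^{p+2}$ letters. The first $2^p$ letters determine $A_p$ and are independent of the letters on which $X_p(A,\cdot)$ depends. So for large $p$ the conditional probability of $B_p$ given the first $2^p$ letters, evaluated at $\om$, is at most $q_p(Dg(\pi\om))$. By \eqref{eq:sum}, these conditional probabilities are summable at every $\om\in\pi^{-1}P$. L\'evy's conditional Borel--Cantelli lemma, applied to even and odd $p$ separately, shows that almost every $\om\in\pi^{-1}P$ lies in only finitely many $B_p$.

For such an $\om$ put $A:=Dg(\pi\om)$. For large $p$ and $2^p\le n<2^{p+1}$ we get $\Delta_A(\sigma^n\om)\ge\tau_p\ge r_{\om|_n}^{\alpha/3}$. If $w=\om|_n$ is the longest common prefix of $\om$ and $\upsilon$, then
\[
|g(\pi\om)-g(\pi\upsilon)|\ge|A(\pi\om-\pi\upsilon)|-cr_w^{1+\alpha}\ge r_w^{1+\alpha/3}-cr_w^{1+\alpha},
\]
and this exceeds $r_w^{1+\alpha/2}$ for large $n$.
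\end{proof}

\begin{lemma}\label{lem:regB}
Under \textup{(B)}, countably many regular sets cover $\mu$-almost all of $K$.
\end{lemma}

\begin{proof}
Almost all of $\Sigma$ is covered by countably many compact sets $Z$ of two kinds. Those of the first kind miss $\pi^{-1}P$. Those of the second kind lie in $\pi^{-1}P\cap\{n_0\le k\}\cap[v]$ for some $k$ and some word $v$ of length $k$. On these the inequality of Lemma \ref{lem:sep} holds for all pairs of distinct sequences, so $g$ is injective on $\pi Z$. It remains to prove \eqref{eq:reg} for $C'=\pi Z'$, where $Z'\subseteq Z$ is compact.

Put $\rho:=(3\e)^{1/(1+\alpha/2)}$, so that $\rho/\e\to\infty$ and $\rho^{1+\alpha}/\e\to0$. Let $W_\e$ consist of the $w\in\Sigma(\rho)$ for which $[w]$ meets $Z'$. By compactness,
\begin{equation}\label{eq:excess}
\sum_{w\in W_\e}\PP([w]\setminus Z')\to0.
\end{equation}
If $w\in\Sigma(\rho)$ is the prefix of $\om$, then $gK_w$ has Hausdorff distance $O(\rho^{1+\alpha})=o(\e)$ from a translate of $Dg(\pi\om)K_w$. By Lemma \ref{lem:vol}(i) and \eqref{eq:cyl}, the uniformly bounded functions $\om\mapsto r_w^{-\delta}V_\e(gK_w)-j_\e(\pi\om)$ tend to $0$ pointwise. Integrating, we find
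\[
\sum_{w\in W_\e}V_\e(gK_w)=\int_{C'}j_\e\dd\mu+o(1).
\]
The left side is at least $V_\e(gC')$. For $Z$ of the first kind the integral vanishes and we are done. For $Z$ of the second kind, the sets $g\pi(Z'\cap[w])$, $w\in W_\e$, are at least $\rho^{1+\alpha/2}=3\e$ apart, so their parallel volumes add up. Lemma \ref{lem:cont} in each $K_w$ therefore gives
\[
0\le\sum_{w\in W_\e}V_\e(gK_w)-V_\e(gC')\le c\theta+c\theta^{-\delta}\sum_{w\in W_\e}\PP([w]\setminus Z').
\]
Use \eqref{eq:excess} and let $\theta\to0$.
\end{proof}

\subsection*{The area formula}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Compact subsets of regular sets are regular. By Lemmas \ref{lem:regA} and \ref{lem:regB} there are thus disjoint regular sets $C_1,C_2,\ldots\subseteq E$ such that $R:=E\setminus\bigcup_iC_i$ is $\mu$-null. Put $\mult_k(x):=\#\{i\le k\mid g(x)\in gC_i\}$.

We claim that $\mult_k\to\mult$ almost everywhere on $E\cap P$. Since $g$ is injective on each $C_i\subseteq P$, it suffices to show that $\mu(C_i\cap g^{-1}gX)=0$ for such $C_i$, where $X$ is either $R$ or a set $C_l$ missing $P$. The set $C_i\cap g^{-1}gX$ is analytic, hence measurable. Let $C'$ be a compact subset of it. Then $V_\e(gC')\to0$: for $X=R$ by Lemma \ref{lem:pack}(ii), as $\Pack(gR)=0$, and for $X=C_l$ by the regularity of $C_l$. So $\int_{C'}j_\e\dd\mu\to0$. By \eqref{eq:rec}, $\int_{C'}j_1\dd\mu=0$, whence $\mu(C')=0$. This proves the claim.

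Fix $k$ and put $E^k:=C_1\cup\dots\cup C_k$. For $\emptyset\neq\mathcal I\subseteq\{1,\dots,k\}$ let $X^{\mathcal I}$ be the set of points $y$ with $\{i\le k\mid y\in gC_i\}=\mathcal I$. These Borel sets partition $gE^k$. Choose compact sets $Y^{\mathcal I}\subseteq X^{\mathcal I}$ such that $E':=E^k\cap g^{-1}\bigcup_{\mathcal I}Y^{\mathcal I}$ satisfies $\mu(E^k\setminus E')<1/k$. For each $i\in\mathcal I$, regularity of $C_i$ gives
\[
V_\e(Y^{\mathcal I})=\int_{C_i\cap g^{-1}Y^{\mathcal I}}j_\e\dd\mu+o(1).
\]
Average over $i\in\mathcal I$ and sum over $\mathcal I$. As the $Y^{\mathcal I}$ are disjoint and compact,
\[
V_\e(gE')=\int_{E'}\frac{j_\e}{\mult_k}\dd\mu+o(1).
\]
As $k\to\infty$ we have $\mu(E\setminus E')\to0$. Lemma \ref{lem:cont}, the claim and the bound $j_\e\le c\mathbf 1_P$ now yield \eqref{eq:area} for $f=1$.

Put $\lambda_\e:=\e^{\delta-m}\lambda^m|_{F_\e}$ and $\nu_\e:=g_\star(j_\e\mult^{-1}\mu|_E)$. If $Y\subseteq\R^m$ is closed, then passing from $E$ to $E\cap g^{-1}Y$ does not change $\mult$. So the case already proved gives
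\begin{equation}\label{eq:closed}
V_\e(F\cap Y)=\nu_\e(Y)+o(1).
\end{equation}
For $\e<\eta$ we have $\lambda_\e(Y)\le V_\e(F\cap Y_\eta)$. Since $\nu_\e\le c\,g_\star\mu$, letting $\e\to0$ and then $\eta\to0$ shows that $\limsup_{\e\to0}(\lambda_\e-\nu_\e)(Y)\le0$. For continuous $f$ with $0\le f\le1$, apply this to $Y=\{f\ge t\}$ and integrate over $t\in[0,1]$. Fatou's lemma gives $\limsup_{\e\to0}\int f\dd(\lambda_\e-\nu_\e)\le0$. The same holds for $1-f$, and $(\lambda_\e-\nu_\e)(\R^m)\to0$. This proves \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:content}]
Part (i) follows by averaging \eqref{eq:area} over $\e$, using Theorem \ref{thm:linear} and dominated convergence. The sufficiency in (ii) follows in the same way without averaging.

Conversely, suppose that $\Mink(F,\cdot)$ exists. Then $\nu_\e$ converges weakly. By \eqref{eq:rec} we have $\nu_{\e\e_n}\to\nu_\e$, so $\nu_\e$ does not depend on $\e$. For regular $C\subseteq E$, \eqref{eq:reg} and \eqref{eq:closed} give $\int_Cj_\e\dd\mu=\nu_\e(gC)+o(1)$. So this integral converges, and by \eqref{eq:rec} it is constant in $\e$. Hence for almost all $x\in E$ we have $j_\e(x)=j_1(x)$ for all rational $\e$, and by continuity for all $\e$. Now apply Theorem \ref{thm:linear}(i).
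\end{proof}

\subsection*{The counterexamples}
Here we do not normalise the diameter, and we identify $\R^2$ with $\mathbb C$. We use two observations.

First, let $Y^\xi$ be compact sets which depend continuously on a point $\xi$ of a complete metric space. The averages $|\ln T|^{-1}\int_T^1V_\e(Y^\xi)\,\mathrm d\e/\e$ are continuous in $\xi$. The sets of $\xi$ where their upper limit is at least $a$, and where their lower limit is at most $a'$, are therefore $G_\delta$ sets. If both are dense and $a'<a$, then by Baire's theorem $\aMink(Y^\xi)$ fails to exist for some $\xi$.

Second, let $K\subset\mathbb C$ satisfy the SSC with $\delta<1$, and let $\Pi_\xi z:=\operatorname{Re}(e^{\mathrm i\xi}z)$. The usual transversality argument gives
\begin{equation}\label{eq:trans}
\int_0^{2\pi}\frac{\mathrm d\xi}{V_\e(\Pi_\xi K)}\le c\qquad(0<\e\le1).
\end{equation}
Indeed, the Cauchy--Schwarz inequality for $y\mapsto\mu\{x\mid|\Pi_\xi x-y|\le\e\}$ bounds the integrand by $\e^{-\delta}(\mu\times\mu)\{|\Pi_\xi(x-x')|\le2\e\}$. The integral of this over $\xi$ is at most $c\e^{-\delta}\iint\min\{1,\e/|x-x'|\}\dd\mu\dd\mu$, which is bounded since $\mu(B(x,\rho))\le c\rho^\delta$. By Jensen's inequality and Fatou's lemma, \eqref{eq:trans} implies that the lower average content of $\Pi_\xi K$ is positive for almost all $\xi$.

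\begin{proof}[Proof of Example \ref{ex}]
(i) For real $\vartheta$ let $K^\vartheta$ be generated by $z\mapsto3^{-1-\mathrm i\vartheta}z$ and $z\mapsto1+4^{-1-\mathrm i\vartheta}(z-1)$, with Minkowski Jacobian $J^\vartheta$. The system is nonlattice and $H=\{t^{1+\mathrm i\vartheta}\mid t>0\}$. As $\vartheta\to0$, the set $K^\vartheta$ tends to the Cantor set $K^0\subset\R$. So for small $\vartheta$ the SSC holds with a uniform gap, and $\delta$ does not depend on $\vartheta$.

Let $A$ be an invertible real linear map and let $u$ be as in Lemma \ref{lem:renewal}. There is $R_0$ such that $u(h)=\sum_ir_i^\delta u(hL_i)$ for $|h|\ge R_0$ and all small $\vartheta$. Thus, for $R\ge R_0$, the number $J^\vartheta(A)$ lies between the extreme values of $u(t^{1+\mathrm i\vartheta})$ for $R/4\le t\le R$. Letting $\vartheta\to0$ and then $R\to\infty$, we get
\[
J^\vartheta(A)\to J^0(A)=|A(1)|^\delta\Mink(K^0),
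\]
where $\Mink(K^0)>0$ is taken in the plane. For $A(x+\mathrm iy):=2x+\mathrm iy$ and small $\vartheta\ne0$, it follows that $J^\vartheta(A)\ne J^\vartheta(A\circ\mathrm i)$. Since $\e^{-1-\mathrm i\vartheta}\in H$, we have $J_\e^\vartheta(A)=J^\vartheta(A\circ\e^{\mathrm i\vartheta})$. This is not constant in $\e$, so $\Mink(AK^\vartheta)$ does not exist.

\smallskip
(ii) Let $K$ be the middle third Cantor set. For $\xi\in\{1,3/2\}^{\mathbb N}$ put $g_\xi(\sum a_n3^{-n}):=\sum\xi_na_n3^{-n}$, where $a_n\in\{0,2\}$. As $\frac32\sum_{n\ge1}3^{-n}<1$, this map is increasing and bi-Lipschitz on $K$, and it extends to a bi-Lipschitz map of $\R$. If $\xi_n=t$ for all $n>k$, then $g_\xi K$ consists of $2^k$ disjoint translates of $t3^{-k}K$ and has average content $t^\delta\aMink(K)$. For each of the two values of $t$ such $\xi$ are dense, and the first observation applies.

\smallskip
(iii) Let $K$ be generated by $z\mapsto e^{\mathrm i\vartheta}z/3\pm1$, with $\vartheta/\pi$ irrational. Put $f_k(\xi):=\int_0^1V_{3^{-k-t}}(\Pi_\xi K)\dd t$. These functions are continuous and uniformly bounded. Since $\Pi_\xi K$ is the union of the sets $\frac13\Pi_{\xi+\vartheta}K\pm\cos\xi$,
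\[
f_{k+1}(\xi)\le f_k(\xi+\vartheta),\qquad f_{k+1}(\pi/2)=\tfrac12f_k(\pi/2+\vartheta).
\]
So the mean values of $f_k$ over the circle decrease to a limit $a$, and $a>0$ by \eqref{eq:trans}. Let $\overline f:=\limsup_n\frac1n\sum_{k<n}f_k$, which is the upper average content of $\Pi_\xi K$. From $f_k(\xi)\le f_l(\xi+(k-l)\vartheta)$ for $k\ge l$ and Weyl's equidistribution theorem we get $\overline f\le a$ everywhere. In the same way $\overline f\le a/2$ on the dense set $\{\pi/2-q\vartheta\mid q\in\mathbb N\}$. By Fatou's lemma the mean of $\overline f$ is at least $a$, so $\overline f=a$ almost everywhere. The first observation applies.

\smallskip
(iv) Let $K:=\{\sum_{n\ge0}5^{-n}e_n\mid e_n\in\{0,1\}^2\}$, so that $\delta=\ln4/\ln5$. Let $s_n(x)$ be the sum of the first $n$ terms in the expansion of $x\in K$. The maps $s_n$ are uniformly Lipschitz. Put $A_t(x_1,x_2):=x_1+tx_2$. By Theorem \ref{thm:linear} and \eqref{eq:trans} we can fix $t\in[1,5/3]$ such that $A:=A_t$ satisfies $a:=\aMink(AK)>0$.

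The set $A(K-K)$ is invariant for the maps $y\mapsto y/5+e$, where $\pm e\in\{0,t-1,1,t,1+t\}$. Consecutive digits differ by at most $1\le(1+t)/2$, so this set is the interval $[-b,b]$ with $b=5(1+t)/4$. As $t-1\le b/5$, there are $x,x'\in K$, with leading digits $(0,1)$ and $(1,0)$, such that $Ax=Ax'$. Hence there are $t'$ arbitrarily close to $t$ such that $A_{t'}s_q(x)=A_{t'}s_q(x')$ for some $q$. For such $t'$ we have $\#A_{t'}s_q(K)<4^q$, and so $\#A_{t'}s_n(K)=o(4^n)$ by submultiplicativity.

Let $\mathcal X$ be the closure of the locally constant functions $K\to\R$ in the norm $\sup|\xi|+\operatorname{Lip}\xi$. Each $\xi\in\mathcal X$ satisfies $|\xi(x)-\xi(y)|=o(|x-y|)$ uniformly. By Whitney's extension theorem, $A+\xi$ is the restriction of a $\mathcal C^1$ function on $\R^2$. Put $Y^\xi:=(A+\xi)K$.

Suppose that $\xi$ is constant on the cylinders $K_w$ of length $k$. Then $A+\xi$ has a locally affine extension, which satisfies (B). Since $\lambda^1(AK)=0$, Fubini's theorem shows that for Lebesgue almost all choices of the values of $\xi$, $\mu$-almost no point of a cylinder $K_w$ has the same image as a point of another one. For these choices Theorem \ref{thm:content} gives $\aMink(Y^\xi)=\sum_w\aMink(AK_w)=a$. Such $\xi$ are dense in $\mathcal X$.

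On the other hand, for locally constant $\xi$ let $\xi':=\xi+(A_{t'}-A)\circ s_n$. The norm of $\xi'-\xi$ is $O(|t'-t|)$, uniformly in $n$, and
\[
(A+\xi')(x)=\xi(x)+A_{t'}s_n(x)+A(x-s_n(x)).
\]
Thus $Y^{\xi'}$ is covered by $o(4^n)$ translates of $5^{-n}AK$, each of average content $4^{-n}a$. For large $n$ its upper average content is at most $a/2$. Such $\xi'$ are dense as well, and the first observation completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bohl} T. J. Bohl, \emph{Fractal curvatures and Minkowski content of self-conformal sets}, arXiv:1211.3421.

\bibitem{BohlZaehle} T. J. Bohl and M. Z\"ahle, \emph{Curvature-direction measures of self-similar sets}, arXiv:1111.4457.

\bibitem{Falconer} K. J. Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989).

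\bibitem{Farkas} \'A. Farkas, \emph{Projections of self-similar sets with no separation condition}, Israel J. Math. \textbf{214} (2016); arXiv:1307.2841.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FHW} D.-J. Feng, S. Hua and Z.-Y. Wen, \emph{Some relations between packing premeasure and packing measure}, Bull. London Math. Soc. \textbf{31} (1999).

\bibitem{FK} U. Freiberg and S. Kombrink, \emph{Minkowski content and local Minkowski content for a class of self-conformal sets}, Geom. Dedicata \textbf{159} (2012); arXiv:1109.3896.

\bibitem{FreibergLippold} U. Freiberg and J. Lippold, \emph{The regular $n$-flake dust in $\R^2$ is not Minkowski measurable}, arXiv:2607.00690.

\bibitem{Gatzouras} D. Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{KK} M. Kesseb\"ohmer and S. Kombrink, \emph{Fractal curvature measures and Minkowski content for one-dimensional self-conformal sets}, arXiv:1012.5399.

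\bibitem{KKinf} M. Kesseb\"ohmer and S. Kombrink, \emph{Minkowski measurability of infinite conformal graph directed systems and application to Apollonian packings}, preprint.

\bibitem{Kneser51} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. \textbf{5} (1951).

\bibitem{Kneser55} M. Kneser, \emph{Einige Bemerkungen \"uber das Minkowskische Fl\"achenma\ss}, Arch. Math. \textbf{6} (1955).

\bibitem{Kombrink} S. Kombrink, \emph{Fractal curvature measures and Minkowski content for limit sets of conformal function systems}, PhD thesis, Universit\"at Bremen, 2011.

\bibitem{OBrien} G. L. O'Brien, \emph{The occurrence of large values in stationary sequences}, Z. Wahrsch. Verw. Gebiete \textbf{61} (1982).

\bibitem{PSS} Y. Peres, K. Simon and B. Solomyak, \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. \textbf{117} (2000).

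\bibitem{Winter} S. Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008).

\end{thebibliography}

\end{document}
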